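\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand\F{{\mathbb F}_p}
\newcommand\Z{{\mathbb Z}}
\newcommand\ap[1]{\widehat{#1}{}^{a}_{p}}
\newcommand\cvee{\mathbin{\widehat{\vee}}}
\newcommand\cbigvee{\widehat{\textstyle\bigvee}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\title{The $p$-complete Ganea conjecture for infinite co-H-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{co-H-space, Ganea's conjecture, almost completion, co-action}
\subjclass[2020]{Primary 55P45; Secondary 55P60}
\begin{document}

\begin{abstract}
Ganea's splitting conjecture holds after almost $p$-completion for every connected co-H-space whose mod $p$ homology is finite in each degree above one. A co-action of a bunch of circles can replace the comultiplication. For arbitrary co-H-spaces the $p$-complete conjecture is false: we construct one of dimension three, the least possible, which splits at no prime.
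\end{abstract}
\maketitle

\section{Fundamentals and Results}

Every suspension is, up to homotopy, a wedge of circles and a simply-connected space, and the co-H-spaces are the homotopy retracts of suspensions. Whether the splitting passes to retracts is a question of the same kind as whether projective modules are free. The universal cover of such a wedge is assembled from copies of one space, freely permuted by the fundamental group, and one asks if a retract must again have this form.

Throughout, we work with based spaces of CW homotopy type and based maps. Let $X$ be connected with free fundamental group $\pi$, as is the case for a co-H-space \cite{EG}. We choose a bunch of circles $B\subset X$, possibly infinite, for which $\pi_1(B)\to\pi$ is an isomorphism. The quotient $C=X/B$ is simply connected.

Ganea asked in Problem 10 of \cite{Ganea} whether a co-H-space is always a wedge of circles and a simply-connected space. Positive answers were given for associative comultiplications by Berstein and Dror \cite{BD}, for co-loops by Hilton, Mislin and Roitberg \cite{HMR}, for almost rational spaces by Henn \cite{Henn}, and for finite complexes of dimension at most $3$ by Iwase, Saito and Sumi \cite{ISS}. Iwase \cite{Iwase} then found finite counterexamples. Hubbuck and Iwase \cite{HI} proved that every \emph{finite} co-H-complex nevertheless splits after almost $p$-completion. Neither Ganea's question nor Henn's theorem carries a finiteness condition, and our purpose is to find how much finiteness the $p$-complete statement needs.

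The almost $p$-completion $\ap X$ is the fibrewise $p$-completion of the classifying map $\kappa:X\to B\pi_1(X)$. It is functorial and has the following properties, with no assumption of finite type \cite{BK}.
\begin{enumerate}
\item[(1.1)] The natural map $X\to\ap X$ is an isomorphism on fundamental groups. On universal covers it is $p$-completion, and so is a mod $p$ homology equivalence.
\item[(1.2)] A map inducing isomorphisms of fundamental groups and of the mod $p$ homology of universal covers induces a homotopy equivalence of almost $p$-completions.
\end{enumerate}
We say that $X$ \emph{splits at $p$} if $\ap X\simeq\ap{(B'\vee Y)}$ for some bunch of circles $B'$ and some simply-connected $Y$.

Our first result places no restriction on the dimension of $X$, on the rank of $\pi$, or on the number of cells in any dimension.

\begin{thm}\label{thm:main}
Let $X$ be a connected co-H-space such that $H_n(X;\F)$ is finite for each $n\ge2$. Then $C$ is a co-H-space and $\ap X\simeq\ap{(B\vee C)}$.
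\end{thm}

This is a special case of a criterion in which no comultiplication appears. A \emph{co-action} of $B$ on $X$ is a map $X\to B\vee X$ whose two projections are homotopic to $\kappa$ and $1_X$; see \cite{BD,ISS,CI}.

\begin{thm}\label{thm:retract}
Let $X$ be connected with free fundamental group, and let $H_n(X;\F)$ be finite for each $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\ap X\simeq\ap{(B\vee C)}$.
\item[(b)] $\ap X$ is a homotopy retract of $\ap{(B'\vee Y)}$ for some bunch of circles $B'$ and some simply-connected space $Y$.
\end{enumerate}
Both hold if $X$ admits a co-action of $B$.
\end{thm}

The unrestricted $p$-complete conjecture is false, even for countable complexes of finite dimension.

\begin{thm}\label{thm:counter}
\begin{enumerate}
\item[(a)] For each $n\ge2$ there is a co-H-complex $X$ of dimension $n+1$, with $\pi_1(X)=\Z$ and $H_m(X;\Z)=0$ for $m\ne0,1,n$, which splits at no prime.
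\item[(b)] For each prime $p$ there is a countable co-H-complex of finite dimension, with fundamental group $\Z$ and free abelian homology groups, which does not split at $p$.
\end{enumerate}
\end{thm}

The case $n=2$ of (a) is also a three-dimensional counterexample to Ganea's original conjecture. Together these theorems give two sharp statements.

\begin{cor}\label{cor:sharp}
Let $p$ be a prime.
\begin{enumerate}
\item[(a)] Let $I$ be a set of positive integers. The connected co-H-spaces with $H_m(X;\Z)$ finitely generated for every $m\notin I$ all split at $p$ if and only if $I\subset\{1\}$.
\item[(b)] The least dimension of a connected co-H-complex which does not split at $p$ is $3$.
\end{enumerate}
\end{cor}

The examples in Theorem \ref{thm:counter}(a) are uncountable and have two infinite mod $p$ Betti numbers. We do not determine the least dimension of a countable example, or whether one infinite mod $p$ Betti number above degree one can be allowed in Theorem \ref{thm:main}.

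From \cite{HI} we take the idea of reducing, modulo a radical, to the freeness of projective modules over group algebras of free groups over finite fields. That paper diagonalizes an idempotent of a finite dominating suspension. No such complex is available here, and we apply the density theorem to composition factors of the homology of the universal cover instead. The wedge decompositions of Section \ref{sec:wedge} are well known for co-H-spaces \cite{Wilkerson,Gray}; to do without a comultiplication we imitate the normal endomorphisms of the Krull--Schmidt theorem for groups. The counterexamples combine the classical non-extended line bundle over a nodal curve (see \cite{BM}) with Brenner's encoding of modules by five subspaces \cite{Brenner}, and a construction of abelian $p$-groups in the spirit of Corner \cite{Corner}.

\section{Dominated complexes}\label{sec:dom}

We write $H(W)$ for $\tilde H_*(W;\F)$, with homogeneous parts $H_n(W)$, and use the same letter for a map and the homomorphism it induces. The domination in the next lemma is Theorem 3.3 of \cite{ISS} when $X$ is finite.

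\begin{lem}\label{lem:coaction}
If $X$ admits a co-action of $B$, it is dominated by $B'\vee\widetilde X$ for a bunch of circles $B'$. If $X$ is a co-H-space, it admits a co-action of $B$, and $C$ is a co-H-space.
\end{lem}

\begin{proof}
Let $E\to X$ be the homotopy pull-back of $B\vee X\to B\times X$ along $(\kappa,1_X)$. A co-action gives a section of $E\to X$. The homotopy pull-backs of $B\times *$, of $*$ and of $*\times X$ are $*$, $\Omega B$ and $\widetilde X$. By the cube theorem \cite{Mather}, $E$ is the homotopy push-out of $*\leftarrow\Omega B\to\widetilde X$. As $\Omega B$ is homotopy discrete, $E\simeq B'\vee\widetilde X$.

A comultiplication $\nu$ gives the co-action $(\kappa\vee1)\nu$. Let $c:X\to C$ be the quotient map. Since $C\vee C$ is simply connected, $(c\vee c)\nu$ factors up to homotopy through a map $C\to C\vee C$. As $c$ is onto in integral homology, both projections of this map induce the identity in integral homology. They are therefore homotopy equivalences, and composing with their inverses gives a comultiplication.
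\end{proof}

For the rest of this section we assume condition (b) of Theorem \ref{thm:retract}. Let $M$ be the universal cover of $\ap X$. It is simply connected and $p$-complete, and deck transformations may be regarded as based homotopy classes. We denote $p$-completed wedge sums by $\cvee$ and $\cbigvee$.

\begin{lem}\label{lem:phi}
There are maps $s:M\to\cbigvee_{g\in\pi}M$ and $\phi:M\to M$ such that, for $x\in H(M)$,
\begin{equation}\label{eq:trace}
s(x)=\sum_{g\in\pi}g\otimes\phi g^{-1}x\ \in\ \F\pi\otimes H(M),
\qquad \sum_{g\in\pi}g\phi g^{-1}x=x .
\end{equation}
For each $x$, only finitely many terms are non-zero.
\end{lem}

\begin{proof}
Let $\rho:B\vee M\to\ap X$ be given by the inclusion of $B$ and the covering projection. Every map $B'\vee Y\to\ap X$ factors up to homotopy through $\rho$, because $B'$ is one-dimensional and $Y$ is simply connected. So by (b), the completion of $\rho$ has a right homotopy inverse
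\[
\sigma:\ap X\to\ap{(B\vee M)},
\]
which induces the identity of $\pi$. The universal cover of $B\vee M$ is a tree with a copy of $M$ at each vertex. Hence $\sigma$ lifts to a map $s:M\to\cbigvee_{g\in\pi}M$, inducing a $\pi$-linear section of the map $g\otimes x\mapsto gx$. Take for $\phi$ the component of $s$ at $1\in\pi$.
\end{proof}

Define an endomorphism of $H(M)$ by
\[
e=\sum_{g\in\pi}\phi g^{-1}.
\]
We shall use the theorem that, for a field $K$ and a free group $\pi$ of any rank, every submodule of a free $K\pi$-module is free \cite{Cohn,Lewin}. We write $V_\pi$ for the coinvariants of $V$.

\begin{lem}\label{lem:free}
Let $V$ be a quotient of two subspaces of $H(M)$ which are invariant under $\pi$ and $\phi$. Let $K$ be a field of endomorphisms of $V$ commuting with $\pi$ and $\phi$. Then $e$ is idempotent on $V$, the projection $eV\to V_\pi$ is an isomorphism, and $V$ is a free $K\pi$-module of rank $\dim_K eV$.
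\end{lem}

\begin{proof}
As in Higman's criterion \cite{Higman}, the formulae (\ref{eq:trace}) show that $V$ is a summand of the free module $K\pi\otimes_KV$. So $V$ is free, of rank $\dim_KV_\pi$. Since $eg=e$ for $g\in\pi$, the map $e$ factors through $V_\pi$. Also $ex-x=\sum_g(1-g)\phi g^{-1}x$ vanishes in $V_\pi$. The remaining assertions follow.
\end{proof}

\begin{lem}\label{lem:uq}
Let $\widehat C$ be the $p$-completion of $C$. There are maps $q:M\to\widehat C$ and $u:\widehat C\to M$ which satisfy $qu=1$, $uq=e$ and $qg=q$ $(g\in\pi)$ in homology.
\end{lem}

\begin{proof}
Let $q$ be the completion of $\widetilde X\to X\to C$. The inverse image $\widetilde B$ of $B$ in $\widetilde X$ is a tree, so $H_*(\widetilde X,\widetilde B;\F)=H(M)$. This is free over $\F\pi$ by Lemma \ref{lem:free}. The Cartan--Leray spectral sequence of the pair therefore collapses, and $q$ induces $H(M)_\pi\cong H(C)$.

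The composite
\[
X\to\ap X\overset{\sigma}\longrightarrow\ap{(B\vee M)}\to M,
\]
in which the last map collapses $B$, is null-homotopic on $B$. So it factors through a map $u:\widehat C\to M$, and $uq=e$ by (\ref{eq:trace}). Finally $quq=qe=q$, and $q$ is onto in homology, so $qu=1$.
\end{proof}

\section{$p$-complete wedge summands}\label{sec:wedge}

In this section spaces are simply connected and $p$-complete. Thus a map inducing an isomorphism on $H$ is a homotopy equivalence. We say that $W$ has \emph{finite type} if each $H_n(W)$ is finite. It is \emph{indecomposable} if it is not contractible and is not a completed wedge of two non-contractible spaces.

\begin{lem}\label{lem:decomp}
A space $W$ of finite type is a completed wedge of indecomposable spaces.
\end{lem}

\begin{proof}
Let $m$ be the least degree with $H_m(W)\ne0$. It suffices to split off an indecomposable $Z$ with $H_m(Z)\ne0$. Indeed, on repeating this step the connectivity of the remainder tends to infinity, so the wedge of the resulting summands maps to $W$ by an isomorphism on $H$.

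Put $W_{m-1}=W$. For $d\ge m$ choose a splitting $W_{d-1}\simeq W_d\cvee U_d$ with $H_m(W_d)\ne0$ and with $\dim H_d(W_d)$ as small as possible. These choices ensure the following.
\begin{enumerate}
\item[(3.1)] A wedge summand of $W_d$ with $H_m\ne0$ carries all the homology of $W_d$ in degrees at most $d$.
\end{enumerate}
In particular $W_{d+1}\to W_d$ is an isomorphism on $H$ in degrees at most $d$, and so the connectivity of these maps tends to infinity \cite[I.6.2]{BK}. Their homotopy inverse limit $Z$ is therefore simply connected and $p$-complete, with $H_n(Z)=H_n(W_d)$ for $d$ large. For every $d$, the map $Z\cvee\cbigvee_{r>d}U_r\to W_d$ is an isomorphism on $H$. So $Z$ is a summand of every $W_d$, and it is indecomposable by (3.1).
\end{proof}

A map $W\to\cbigvee_\alpha W$ has components $a_\alpha\in\End H(W)$, of which only finitely many are non-zero on any given element. We call the family $(a_\alpha)$ a \emph{partition} of $W$ if $\sum a_\alpha=1$. An endomorphism of $H(W)$ is \emph{normal} if it is a member of a partition. Every normal endomorphism is induced by a map. Folding and composing maps gives three rules.
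\begin{enumerate}
\item[(3.2)] If $a$ is normal, then $(a,1-a)$ is a partition.
\item[(3.3)] If $(a_\alpha)$ and $(b_\beta)$ are partitions, so is $(a_\alpha b_\beta)$.
\item[(3.4)] If $(a_\alpha)$ is a partition of $W$, and maps $v:Z\to W$ and $w:W\to Z$ satisfy $wv=1$ in homology, then $(wa_\alpha v)$ is a partition of $Z$.
\end{enumerate}

\begin{lem}\label{lem:fitting}
Let $Z$ be indecomposable of finite type. A normal endomorphism $a$ of $H(Z)$ is either bijective or nilpotent in each degree.
\end{lem}

\begin{proof}
Write $H(Z)=V'\oplus V''$, where $a$ is bijective on $V'$ and is nilpotent on $V''$ in each degree. By (3.2) and (3.3), each $1-a^r$ is induced by a map. Let $Z'$ and $Z''$ be the completed telescopes of sequences of self-maps of $Z$ inducing
\[
a,\ a,\ a,\ \dots\qquad\text{and}\qquad 1-a^{1!},\ 1-a^{2!},\ 1-a^{3!},\ \dots
\]
respectively. In each degree $a$ has finite order on $V'$, and every $1-a^{r!}$ is bijective on $V''$. So $H(Z)\to H(Z')$ and $H(Z)\to H(Z'')$ are onto, with kernels $V''$ and $V'$. The partition $(a,1-a)$ now gives a composite $Z\to Z\cvee Z\to Z'\cvee Z''$ which is an isomorphism on $H$. Hence $V'=0$ or $V''=0$.
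\end{proof}

We call $Z$ a \emph{co-H-object} if some map $Z\to Z\cvee Z$ has both components bijective. After composing with homotopy inverses we may take both components to be the identity. For such a $Z$ and any $W$, the homomorphisms $H(Z)\to H(W)$ induced by maps are closed under addition, and so form an $\F$-vector space.

Let $\Gamma(Z)$ be the $\F$-algebra spanned by the normal endomorphisms of $H(Z)$, and let $J(Z)$ be the span of those which are not bijective.

\begin{lem}\label{lem:local}
Let $Z$ be indecomposable of finite type.
\begin{enumerate}
\item[(a)] $J(Z)$ is an ideal of $\Gamma(Z)$ which acts nilpotently on each $H_n(Z)$.
\item[(b)] If $Z$ is not a co-H-object, exactly one member of each partition lies outside $J(Z)$.
\item[(c)] An element of $\Gamma(Z)$ is bijective if and only if it lies outside $J(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:fitting}, bijectivity of a normal endomorphism can be tested in any one degree in which $H(Z)$ is non-zero. So the non-bijective ones form an ideal in the monoid of normal endomorphisms, and they are nilpotent in each degree. Levitzki's theorem says that a semigroup of nilpotent matrices can be put simultaneously in strictly triangular form (see \cite{Kaplansky}). This gives (a).

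By (a), a partition cannot lie wholly in $J(Z)$. If two of its members are bijective, projection to the corresponding summands shows that $Z$ is a co-H-object. This proves (b).

If $Z$ is not a co-H-object, then $\Gamma(Z)=\F\cdot1+J(Z)$ by (b) and (3.2), and (c) follows from (a). If $Z$ is a co-H-object and $a\in\Gamma(Z)$, then $a$ and $1-a$ are induced by maps. Composing their wedge with the comultiplication shows that $a$ is normal, and (c) follows again.
\end{proof}

\section{The proof of Theorems \ref{thm:main} and \ref{thm:retract}}

In view of Lemma \ref{lem:coaction}, we need only prove that (b) implies (a) in Theorem \ref{thm:retract}. We keep the notation of Section \ref{sec:dom}.

The space $\widehat C$ has finite type, so $\widehat C\simeq\cbigvee_jZ_j$ with each $Z_j$ indecomposable. The projections $\varepsilon_j$ of $H(\widehat C)$ onto the $H(Z_j)$ form a partition. The endomorphisms $e_j=u\varepsilon_jq$ are orthogonal idempotents of $H(M)$. Finitely many of them are non-zero in each degree, and their sum is $e$. We identify $H(Z_j)$ with $e_jH(M)$ by means of $u$.

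Let $\Lambda\subset\End H(M)$ be the $\F$-algebra generated by $\pi$, $\phi$ and the $e_j$. By a \emph{word} we mean a product of these generators. Every word is induced by a self-map of $M$, and
\begin{enumerate}
\item[(4.1)] for each word $w$, the endomorphism $qwu$ of $H(\widehat C)$ is normal.
\end{enumerate}
To see this, note that $(g\phi g^{-1})_{g\in\pi}$ is a partition of $M$ by Lemma \ref{lem:phi}. A word in $\pi$ and $\phi$ alone has the form $ga$, where $g\in\pi$ and $a$ is a product of conjugates of $\phi$. Then $q(ga)u=qau$ is normal by (3.3) and (3.4). For a general word, $qwu$ is a product of such endomorphisms and of the $\varepsilon_j$.

By Lemma \ref{lem:free}, $eV\ne0$ for each non-zero $\Lambda$-subquotient $V$ of $H_n(M)$. Since $eH_n(M)\cong H_n(C)$ is finite, $H_n(M)$ has finite length over $\Lambda$. By a \emph{factor} we mean a composition factor of one of the modules $H_n(M)$.

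Put $\Lambda_j=e_j\Lambda e_j$. It is a subalgebra of $\Gamma(Z_j)$ by (4.1) and (3.4). Put $J_j=\Lambda_j\cap J(Z_j)$.

\begin{lem}\label{lem:unique}
For each $j$ there is, up to isomorphism, exactly one factor $S$ with $e_jS\ne0$. The ideal $J_j$ annihilates $e_jS$.
\end{lem}

\begin{proof}
Such a factor exists because $e_j$ is a non-zero idempotent. For any such $S$, the $\Lambda_j$-module $e_jS$ is simple. The ideal $J_j$ acts nilpotently on it, and hence as zero. By Lemma \ref{lem:local}(c), the ring $\Lambda_j/J_j$ has no zero divisors. It is finite, since $J_j$ contains every element which vanishes on a fixed non-zero $H_n(Z_j)$. So it is a division ring, and $e_jS\cong\Lambda_j/J_j$.

If $S'$ is a second such factor, choose non-zero $x\in e_jS$ and $x'\in e_jS'$ which correspond under an isomorphism. The submodule $\Lambda(x,x')$ of $S\oplus S'$ is proper, because its image under $e_j$ is the graph $\Lambda_j(x,x')$. It projects onto both $S$ and $S'$, so $S\cong S'$.
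\end{proof}

\begin{lem}\label{lem:basis}
For each factor $S$ there is $\lambda_S\in\Lambda$ such that
\[
\F\pi\otimes eS\to S,\qquad g\otimes x\mapsto g\lambda_Sx,
\]
is an isomorphism. If $e_jS\ne0$ for some $j$ such that $Z_j$ is not a co-H-object, one may take $\lambda_S=1$.
\end{lem}

\begin{proof}
The finite non-zero group $eS$ is a vector space over the division ring $K=\End_\Lambda(S)$. So $K$ is finite, and is a field by Wedderburn's theorem. By Lemma \ref{lem:free}, $S$ is a free $K\pi$-module of rank $\dim_KeS$. The Jacobson density theorem provides $\lambda_S\in\Lambda$ carrying a $K$-basis of $eS$ to a $K\pi$-basis of $S$. This proves the first assertion.

Now let $e_jS\ne0$, where $Z_j$ is not a co-H-object. We claim that $eS=e_jS$. Suppose that $e_lS\ne0$ with $l\ne j$. As $S$ is simple, there are words $w,w'$ such that $c=e_jwe_lw'e_j$ is non-zero on $S$. Then $c\notin J_j$, so $c$ is bijective on $H(Z_j)$. Put $a=qwu$ and $b=qw'u$, which are normal by (4.1). Consider the composite
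\[
Z_j\longrightarrow\widehat C\xrightarrow{(b,\,1-b)}\widehat C\cvee\widehat C\longrightarrow Z_j\cvee Z_j,
\]
where the last map induces $\varepsilon_ja\varepsilon_l$ on each summand. Since $\varepsilon_l\varepsilon_j=0$, its components are $c$ and $-c$. This makes $Z_j$ a co-H-object, a contradiction. The claim follows.

The elements $e_j\phi g^{-1}e_j=e_jg\phi g^{-1}e_j$ of $\Lambda_j$, for $g\in\pi$, form a partition of $Z_j$. By Lemmas \ref{lem:local}(b) and \ref{lem:unique}, one of them, indexed by $g_0$ say, acts as the identity on $e_jS$, and the others act as zero. So the $\pi$-linear map
\[
\theta:S\to\F\pi\otimes e_jS,\qquad\theta(x)=\sum_gg\otimes e_j\phi g^{-1}x,
\]
satisfies $\theta(gx)=gg_0\otimes x$ for $x\in e_jS$. Hence $g\otimes x\mapsto gx$ is a split monomorphism $\F\pi\otimes eS\to S$. Its cokernel is a summand of a free module, and so is free. The cokernel has zero coinvariants, because $eS\to S_\pi$ is onto. It is therefore zero.
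\end{proof}

Choose $\lambda_S$ once for each isomorphism class of factors, taking $\lambda_S=1$ whenever the second assertion of Lemma \ref{lem:basis} applies. Put $\lambda_j=\lambda_S$, where $S$ is the factor associated with $j$ by Lemma \ref{lem:unique}.

There is a map $f_j:Z_j\to M$ inducing the restriction of $\lambda_ju$ to $H(Z_j)$. If $Z_j$ is a co-H-object, this is because $\lambda_j$ is a sum of words. Otherwise $\lambda_j=1$, and we restrict $u$. The $f_j$ define a map $f:\widehat C\to M$. Combining $C\to\widehat C\overset{f}\to M\to\ap X$ with the inclusion of $B$, we obtain
\[
h:B\vee C\to\ap X,
\]
which is an isomorphism on fundamental groups.

For a $\Lambda$-subquotient $V$ of $H_n(M)$, define
\[
\Phi_V:\F\pi\otimes eV\to V,\qquad g\otimes x\mapsto g\sum_j\lambda_je_jx .
\]
This is natural in $V$, and its source and target are exact in $V$. It is an isomorphism for every factor by Lemma \ref{lem:basis}. By induction on length it is an isomorphism for $V=H_n(M)$. In that case it is the map induced by $h$ on the $n$-th homology of the universal covers. By (1.1) and (1.2), $h$ induces an equivalence $\ap{(B\vee C)}\simeq\ap X$. This completes the proof. \qed

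\section{Summands of induced modules}

From now on $\pi$ is infinite cyclic with generator $t$. We consider the ring $R$ and the $R\pi$-module $L$ given by
\[
R=\{f\in\Z[x]\mid f(1)=f(0)\},\qquad L=\{f\in\Z\pi[x]\mid f(1)=tf(0)\}.
\]
The ring $R$ is generated by $y=x(x-1)$ and $z=x^2(x-1)$. Put
\[
a=1+(t-1)x,\qquad b=1+(t^{-1}-1)x,\qquad c=1-ab .
\]
Then $L=\Z\pi\, a\oplus y\,\Z\pi[x]$ is free of countable rank over $\Z\pi$. The polynomial $c$ vanishes at $0$ and $1$, and $bL\subset R\pi$. So we have $R\pi$-linear maps
\[
L\to(R\pi)^2,\quad f\mapsto(b(1+c)f,\,cf);\qquad (R\pi)^2\to L,\quad(v,w)\mapsto av+cw .
\]
Their composite is multiplication by $(1-c)(1+c)+c^2=1$. Thus
\begin{enumerate}
\item[(5.1)] $L$ is a direct summand of $(R\pi)^2$.
\end{enumerate}

For an $R$-module $N$, let $d_1,\dots,d_5:N\to N^2$ send $v$ to
\[
(v,0),\quad(0,v),\quad(v,v),\quad(v,yv),\quad(v,zv)
\]
respectively. Fix a prime $p$, and write $\bar N=N/pN$.

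\begin{lem}\label{lem:obstruction}
Let $V$ be a $\Z\pi$-module containing $\bar L^2$ as a submodule. There is no decomposition $V=\bigoplus_{m\in\Z}t^mE$ for which the projection onto $E$ maps each $d_i\bar L$ into itself.
\end{lem}

\begin{proof}
By the conditions for $i=1,2,3$, such a projection restricts on $\bar L^2$ to a map $\psi\oplus\psi$. By those for $i=4,5$, the map $\psi$ is $R$-linear. The $t^m\psi t^{-m}$ are orthogonal idempotents with sum $1$. Hence $\bar L=\bigoplus_mt^mN$ for the $R$-submodule $N=\psi\bar L$.

Now $L$ is the kernel of the split epimorphism $f\mapsto f(1)-tf(0)$ of $\Z\pi$-modules. So $\bar L$ is the submodule of $\F\pi[x]$ defined by the same equation, and $N\cong\bar L/(t-1)\bar L\cong\bar R$. It follows that $\bar L$ is generated over $R\pi$ by a single polynomial $f$. In $\F\pi[x]$, this $f$ divides both $a$ and $c$, and therefore divides $ab+c=1$. So $f$ is a non-zero scalar multiple of a power of $t$. This contradicts $f(1)=tf(0)$.
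\end{proof}

We next embed $\bar L^2$ in an abelian $p$-group all of whose endomorphisms preserve the $d_i\bar L$. Let $T$ be the torsion subgroup of $\prod_{m\ge1}\Z/p^m$, and let $\tau_m$ generate the $m$-th factor. The subgroup $T[p]$ of elements killed by $p$ has dimension $\mathfrak c=2^{\aleph_0}$ over $\F$. We have $\bigcap_mp^mT=0$, and $T/\bigoplus_m\Z/p^m$ is divisible. So an endomorphism of $T$ is determined by its values on the $\tau_m$, and $|\End T|\le\mathfrak c$.

\begin{lem}\label{lem:chi}
There are linear maps $\chi_1,\dots,\chi_5:T[p]\to\F$ with $\chi_i(p^{m-1}\tau_m)=1$ for all $i$ and $m$, such that no relation
\[
\chi_i=\sum_{l\ne i}\chi_l\psi_l\qquad(\psi_l\in\End T)
\]
holds on $T[p]$.
\end{lem}

\begin{proof}
Begin with the prescribed values on the span of the $p^{m-1}\tau_m$. Index the tuples $(i,(\psi_l)_{l\ne i})$ by ordinals less than $\mathfrak c$, and extend the maps by transfinite induction. When a tuple is reached, the five maps are defined on subspaces of dimension less than $\mathfrak c$. Choose $v\in T[p]$ outside the domain of $\chi_i$. For $l\ne i$, extend $\chi_l$ to $\psi_lv$ if it is not yet defined there. Then put $\chi_i(v)=1+\sum_{l\ne i}\chi_l(\psi_lv)$. At the end, extend all five maps to $T[p]$ arbitrarily.
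\end{proof}

The restriction $\Ext(T,\Z/p)\to\Ext(T[p],\Z/p)=\Hom(T[p],\Z/p)$ is onto. So there are extensions
\[
0\to\langle\alpha_i\rangle\to A_i\to T\to0,
\]
with $\alpha_i$ of order $p$, in which $p\tilde v=\chi_i(v)\alpha_i$ for every lift $\tilde v$ of $v\in T[p]$. In particular $\alpha_i=p^m\tilde\tau_m$ for every $m$.

For an $R$-module $N$, put
\[
G_p(N)=\Bigl(\bar N^2\oplus\bigoplus_{i=1}^5N\otimes_\Z A_i\Bigr)\Big/\bigl\langle d_i\bar v-v\otimes\alpha_i\mid v\in N,\ 1\le i\le5\bigr\rangle .
\]
This is a functor to abelian $p$-groups which preserves direct sums. So (5.1) gives
\begin{enumerate}
\item[(5.2)] $G_p(L)$ is a direct summand of the $\Z\pi$-module $\Z\pi\otimes G_p(R^2)$.
\end{enumerate}
Since $L$ is free abelian, there is an exact sequence
\[
0\to\bar L^2\to G_p(L)\to\bigoplus_{l=1}^5L\otimes T\to0 .
\]

\begin{lem}\label{lem:invariant}
We have $d_i\bar L=\{f(\alpha_i)\mid f\in\Hom(A_i,G_p(L))\}$. In particular, every endomorphism of the abelian group $G_p(L)$ maps $d_i\bar L$ into itself.
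\end{lem}

\begin{proof}
The maps $\alpha\mapsto v\otimes\alpha$, for $v\in L$, give one inclusion. Conversely, let $f:A_i\to G_p(L)$ be a homomorphism. The element $w=f(\alpha_i)$ is divisible by every power of $p$, so it lies in $\bar L^2$. Hence $f$ induces homomorphisms $f_l:T\to L\otimes T$ for $1\le l\le5$. For $v\in T[p]$, multiplying $f(\tilde v)$ by $p$ gives
\[
\chi_i(v)\,w=\sum_{l=1}^5d_l\bigl((1\otimes\chi_l)f_l(v)\bigr).
\]
Suppose that $w\notin d_i\bar L$. Choose a linear map $\xi:\bar L^2\to\F$ with $\xi(w)=1$ and $\xi d_i=0$. For $l\ne i$, lift $\xi d_l$ to a homomorphism $\xi_l:L\to\Z$, and put $\psi_l=(\xi_l\otimes1)f_l\in\End T$. Applying $\xi$ to the displayed equation gives $\chi_i=\sum_{l\ne i}\chi_l\psi_l$, contrary to Lemma \ref{lem:chi}.
\end{proof}

\section{The proof of Theorem \ref{thm:counter} and Corollary \ref{cor:sharp}}

Suppose that $\pi_1(X)=\Z$ and that $X$ splits at $p$. The universal cover of $\ap X$ is then a completed wedge of copies of a simply-connected space, and $t$ shifts these copies. A mod $p$ homology equivalence is also a homology equivalence with coefficients in $\Z/p^\infty$. We deduce the following.
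\begin{enumerate}
\item[(6.1)] With coefficients in $\F$ or $\Z/p^\infty$, the reduced homology of $\widetilde X$ has the form $\bigoplus_mt^mE$, for a graded subgroup $E$. The projection onto $E$ is induced by a self-map of the $p$-completion of $\widetilde X$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:counter}(a)]
Put $P=\bigoplus_pG_p(L)$ and $Q=\bigoplus_pG_p(R^2)$, the sums being over all primes. By (5.2), $P$ is a summand of $\Z\pi\otimes Q$, and so has projective dimension at most one over $\Z\pi$. After adding a large free module to both terms of a projective resolution, we have an exact sequence $0\to F_1\to F_0\to P\to0$ with $F_0$ and $F_1$ free.

Take a wedge $S^1\vee\bigvee S^n$ with $n$-th homotopy group $F_0$, and form $X$ by attaching $(n+1)$-cells along a basis of $F_1$. Then $\widetilde X$ is a Moore space of type $(P,n)$. Let $X'$ be the wedge of $S^1$ and a Moore space of type $(Q,n)$ with cells of dimensions $n$ and $n+1$. It is a suspension, since $n\ge2$, and $\pi_n(X')=\Z\pi\otimes Q$.

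Any $\pi$-linear map between $\pi_n(X)$ and $\pi_n(X')$, in either direction, is induced by a map which is the identity on $S^1$. One defines it on the $n$-spheres, and it then extends over the $(n+1)$-cells. So there are maps $X\to X'\to X$ whose composite induces the identity on $\pi$ and on the homology of $\widetilde X$. The composite is a homotopy equivalence. Thus $X$ is a homotopy retract of $X'$. It is therefore a co-H-space, and $H_m(X;\Z)=0$ for $m\ne0,1,n$.

For every prime $p$,
\[
H_{n+1}(\widetilde X;\Z/p^\infty)=\Tor(P,\Z/p^\infty)=G_p(L).
\]
By Lemmas \ref{lem:obstruction} and \ref{lem:invariant}, this module is not of the form $\bigoplus_mt^mE$. So $X$ does not split at $p$, by (6.1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}(b)]
Here Steenrod operations take the place of the groups $A_i$. Put $n=2p^4+1$ and, for $1\le i\le5$,
\[
m_i=p^{i-1},\qquad D_i=\Sigma^{n-2m_i}\bigl(\mathbb{C}P^{pm_i}/\mathbb{C}P^{m_i-1}\bigr).
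\]
Each $D_i$ is a finite suspension with bottom cell $S^n$, and its other cells have odd dimensions greater than $n$. The binomial coefficient $\binom{m_l}{m_i}$ is non-zero mod $p$ only for $l=i$. So $\mathcal P^{m_i}$ is non-zero on the bottom class of $D_l$ if and only if $l=i$. When $p=2$, we read $\mathcal P^m$ as $Sq^{2m}$.

Let $N$ be an $R\pi$-module with a chosen basis over $\Z\pi$. Take a wedge $S^1\vee\bigvee S^n$ with $n$-th homotopy group $N^2$. For each $i$ and each basis element $v$, attach a copy of $D_i$ along its bottom sphere by a based map representing $d_iv$. Call the result $X(N)$. The integral homology of its universal cover is $N^2$ in degree $n$, and $\bigoplus_iN\otimes H_m(D_i;\Z)$ in each degree $m>n$.

For each $w\in N$ there is a map $\zeta_{i,w}:D_i\to X(N)$ which represents $d_iw$ on the bottom sphere, and whose lift induces $\gamma\mapsto w\otimes\gamma$ in degrees above $n$. This is clear for basis elements. The set of $w$ for which it holds is closed under sums and negatives, as $D_i$ is a suspension, and is closed under the action of $\pi$.

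An $R\pi$-linear map $\beta:N\to N'$ between two such modules is realized by a map $X(N)\to X(N')$. We use $\beta\oplus\beta$ on the $n$-skeleton. Since $(\beta\oplus\beta)d_i=d_i\beta$, we can extend over the copy of $D_i$ indexed by $v$ by a map homotopic to $\zeta_{i,\beta v}$. In degrees above $n$, the induced map on the homology of universal covers is $\beta\otimes1$. So (5.1) gives maps
\[
X(L)\to X((R\pi)^2)\to X(L)
\]
whose composite is a homotopy equivalence. Choose the basis of $(R\pi)^2$ to be a $\Z$-basis of $R^2$. Then all the attaching maps can be taken to be suspension maps into $\bigvee S^n$, and $X((R\pi)^2)$ is a suspension. Hence $X=X(L)$ is a co-H-space. It is countable, of dimension $2p^5+1$, and has free abelian homology groups.

The homology of $\widetilde X$ above degree $n$ is spanned by the images of the lifts of the $\zeta_{l,w}$. So the homology operation dual to $\mathcal P^{m_i}$ has image $d_i\bar L$ in $H_n(\widetilde X;\F)=\bar L^2$. Every self-map of the $p$-completion of $\widetilde X$ preserves these five images. By (6.1) and Lemma \ref{lem:obstruction}, $X$ does not split at $p$.
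\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sharp}]
For a co-H-space, $H_1(X;\Z)$ is free abelian. So if $H_m(X;\Z)$ is finitely generated for all $m\ge2$, then $H_m(X;\F)$ is finite for all $m\ge2$. Part (a) now follows from Theorems \ref{thm:main} and \ref{thm:counter}(a).

For (b), let $X$ be a connected co-H-complex of dimension at most $2$. The $\F\pi_1(X)$-module $H_2(\widetilde X;\F)$ is a submodule of the free module of $2$-chains, and so is free. By the Hurewicz theorem it has a basis of spherical classes. These define a map $B\vee\bigvee S^2\to X$ to which (1.2) applies, so $X$ splits at $p$. Theorem \ref{thm:counter}(a) with $n=2$ supplies an example of dimension $3$ which does not.
\end{proof}

\end{document}
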